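# Quantum walks with absorbing boundaries in several dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when and where a coined quantum walk on $\mathbb Z^d$ is absorbed by the boundary of a large domain. The dimension and the coin are arbitrary, and the domain is any finite union of boxes. For almost every starting point, the rescaled exit time and exit position converge to those of a classical billiard with partial absorption. The billiard's reflection probability is a ratio of two squared components of an eigenvector. In the plane, the starting points that must be excluded lie on countably many lines. For the Grover walk none are excluded, and we find the absorption probability of a quadrant in closed form and the exact $t^{-d/2}$ tail of the limiting survival probability in a box.

## 1 Introduction

Many papers have examined quantum walks with absorbing boundaries since Ambainis et al. [1] found that the Hadamard walk can escape from an absorbing site. Bach, Coppersmith, Goldschen, Joynt and Watrous [2] computed the absorption probabilities of two-state walks with one wall, and of the Hadamard walk with two walls when one is far away. They viewed the second problem as a sequence of partial reflections, and used this picture to estimate a $t^{-1/2}$ decay of the survival probability. They also outlined a treatment of one wall in $d$ dimensions.

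On the line, exact and asymptotic formulas are now available for general two-state coins and for the three-state Grover walk [3–7]. Less is known in higher dimensions. Kuklinski and Kon [6] gave a partial calculation for the Grover walk with a $(d-1)$-dimensional wall, and Kuklinski [8] studied an absorbing rectangle numerically. The exact methods rely on translation invariance along the walls, which is lost when two walls meet. We know of no limit theorem for a quadrant or a box.

In this paper we prove such a theorem for every coin, in every dimension, and for any number of walls perpendicular to the axes. It gives the joint law of the time and place of absorption. The large-distance limits of [2] are its one-dimensional cases. We do not treat starting points at a bounded distance from a wall, where the formulas of [2, 4, 7] remain the reference. Nor do we treat oblique walls or the diagonal steps of [9], for which one wave can reflect into several.

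Several of our ingredients are old. The initial law of the billiard comes from the weak limit theorem of Grimmett, Janson and Scudo [10], and the boundary condition at a wall is that of [2]. Following wave packets through reflections is the method of geometric optics; see [11] for difference schemes and [12] for waves at interfaces. The involutions that describe reflections resemble those used for random walks in the quarter plane [13].

Section 2 contains the definitions and theorems. Section 3 proves the limit theorem, Section 4 determines where it applies, and Section 5 treats the Grover walk.

## 2 Definitions

### 2.1 Quantum walks on $\mathbb Z^d$

The internal space is $\mathbb C^n$ with $n\ge 2d$. Its basis vectors labelled $\pm j$, for $1\le j\le d$, carry the steps $e_{\pm j}=\pm(j\text{th unit vector})$. Any other basis vector carries the step $0$. For a unitary coin $C$, the walk on $\mathcal H=\ell^2(\mathbb Z^d;\mathbb C^n)$ is
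$$(W\psi)_\ell(y)=\big(C\psi(y-e_\ell)\big)_\ell .$$
This includes both the block-diagonal and the general $2d\times2d$ coins of [2, Section 5].

Put $\hat\psi(k)=\sum_y\psi(y)e^{-ik\cdot y}$, and let $dk$ be normalized measure on the torus $\mathbb T^d$. Then $W$ acts as multiplication by
$$U(k)=\operatorname{diag}(e^{-ik\cdot e_\ell})\,C .$$
If $e^{-i\omega}$ is a simple eigenvalue of $U(k)$ with unit eigenvector $u$, set
$$p_\ell=|u_\ell|^2,\qquad v_j=p_{+j}-p_{-j}.$$
Clearly $|v|\le1$. We call $\xi=(k,\omega)$ a *mode* if $v\ne0$. The modes form an analytic manifold $\Sigma$ with local coordinate $k$, on which $dk$ has total mass at most $n$. A state $\psi$ defines a measure on $\Sigma$ by
$$\nu(d\xi)=|\langle u(\xi),\hat\psi(k)\rangle|^2\,dk .$$

### 2.2 Absorbing boundaries and exit probabilities

Let $\Omega\subset\mathbb R^d$ be the interior of a finite union of closed boxes. A box is a product of intervals, which may be unbounded. The hyperplanes containing the faces of the boxes are the *walls*. A boundary point is *smooth* if $\Omega$ agrees with a half-space near it. The other boundary points form a closed set $E$, contained in the intersections of nonparallel walls.

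Let $P_N$ project onto the sites $y$ with $y/N\in\Omega$. After each step we measure whether the particle has left this set, and stop if it has. Put
$$T=P_NW,\qquad A_t=(1-P_N)WT^{t-1}.$$
Fix a unit vector $\psi\in\mathcal H$ and sites $x_N$ with $x_N/N\to x\in\Omega$. The walk starts in $\psi_N=\psi(\cdot-x_N)$. With $t_S=\lfloor NS\rfloor$, the rescaled exit law and the law of the survivors are
$$\mu_N=\sum_{t\ge1}\sum_y|A_t\psi_N(y)|^2\,\delta_{(t/N,\,y/N)},\qquad 
\rho_{N,S}=\sum_y|T^{t_S}\psi_N(y)|^2\,\delta_{y/N}.$$

### 2.3 The billiard

For a mode with $v_j\neq0$ define
$$R_j=\frac{\min(p_{+j},p_{-j})}{\max(p_{+j},p_{-j})},\qquad\text{so that}\qquad 1-R_j\ge|v_j|. \tag{1}$$
If $R_j>0$, Lemma 3 below shows that exactly one other mode $\sigma_j\xi$ has the same $\omega$ and the same $k_i$ for all $i\ne j$. Its $v_j$ has the opposite sign.

The *ray* from $(x,\xi)$ moves with velocity $v(\xi)$ until it hits $\partial\Omega$. At a smooth point with normal $\pm e_j$, it ends if $R_j=0$ and otherwise continues in the mode $\sigma_j\xi$.

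The billiard particle chooses $\xi$ according to $\nu$ and follows the ray. It survives each hit with probability $R_j$, independently of the other hits. With the remaining probability $1-\nu(\Sigma)$ it stays at $x$ forever. Let $\mu$ be the law of its time and place of absorption. Let $\rho_S$ be the law of its position at time $S$ on the event of survival.

A ray is *regular* if it avoids $E$ and has finitely many hits in every bounded time interval. A point $x$ is *regular* if its ray is regular for almost every $\xi$. It is *strongly regular* if, in addition, the product of the $R$'s is zero along almost every ray with infinitely many hits.

### 2.4 Statement of results

**Theorem 1.** *Let $C$, $\Omega$ and $\psi$ be arbitrary, and let $x$ be regular.*

*(a) Suppose that almost no ray from $x$ has a hit at time exactly $S>0$. (This excludes at most countably many $S$.) Then $\mu_N\to\mu$ weakly on $[0,S]\times\mathbb R^d$, and $\rho_{N,S}\to\rho_S$ weakly.*

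*(b) If $x$ is strongly regular, then $\mu_N\to\mu$ weakly on $[0,\infty)\times\mathbb R^d$. In particular, the probability of eventual absorption by each face converges to that of the billiard.*

**Theorem 2.**

*(a) Almost every $x$ is regular. If $\Omega$ is bounded, almost every $x$ is strongly regular and gives $\mu$ total mass $\nu(\Sigma)$.*

*(b) If $d=2$, every $x$ outside a countable union of lines is strongly regular.*

*(c) If all walls are parallel, every $x$ is strongly regular.*

*(d) Suppose that $C$ commutes with each exchange $|{+j}\rangle\leftrightarrow|{-j}\rangle$. Suppose also that no relation $v_i=cv_j$, with $i\ne j$ and $c$ constant, holds on a set of modes of positive measure. Then every $x$ is strongly regular.*

Some points must be excluded in general. The coin that swaps $+1$ with $+2$ and $-1$ with $-2$ sends the particle along a diagonal staircase. From the center of a square, its exit side depends on the microscopic choice of $x_N$.

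For the half-space $x_1<c$, the limiting absorption probability is $\int_{v_1>0}(1-R_1)\,d\nu$. For a slab, summing the geometric series shows that the wall with normal $+e_1$ absorbs
$$\int_{v_1\neq0}\frac{p_{+1}}{p_{+1}+p_{-1}}\,d\nu .$$
For two-state walks on the line, $R=(1-|v|)/(1+|v|)$ is the reflection coefficient of [2], and these two integrals are the limits found there.

The *Grover walk* has $n=2d\ge4$ and $C|\ell\rangle=\frac1d\sum_{\ell'}|\ell'\rangle-|{-\ell}\rangle$. We start it at one site, in the uniform internal state. Write $\beta_0=\log(1+\sqrt2)$.

**Theorem 3.** *The Grover walk has the following properties for every $x\in\Omega$.*

*(a) If $\Omega$ is a half-plane or a quadrant, the absorption probability tends, respectively, to*
$$\frac12-\frac{5\sqrt2-7\beta_0}{\pi^2}\approx0.4087,\qquad 
\frac34-\frac{55\sqrt2-32-45\beta_0}{6\pi^2}\approx0.6467 .$$

*(b) If $\Omega$ is a bounded box of volume $|\Omega|$, the probability of surviving $\lfloor Ns\rfloor$ steps tends to a limit $\mathcal P(s)$. As $s\to\infty$,*
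$$\mathcal P(s)\sim\frac{|\Omega|^{1/2}}{(4\pi s)^{d/2}}\sum_{m=1}^{d-1}\binom dm m^{(d-m)/2}(d-m)^{m/2}.$$

## 3 Eigenfunction method

### 3.1 Systems with no boundaries

Let $\mathcal H_0$ be the closed span of the eigenvectors of $W$.

**Lemma 1.** *On $\Sigma$ we have $v=\nabla_k\omega$. The map $\psi\mapsto\langle u,\hat\psi\rangle$ identifies $\mathcal H_0^\perp$ with $L^2(\Sigma,dk)$. The finitely supported eigenvectors span a dense subspace of $\mathcal H_0$.*

*Proof.* Let $r$ be the largest number of distinct eigenvalues of $U(k)$. This number is attained off the zero set of the Gram determinant of $I,U,\dots,U^{r-1}$, which is a nonzero trigonometric polynomial. Off that null set, the eigenvalues $e^{-i\omega}$ and their projections $\Pi$ are locally analytic. The same holds near any simple eigenvalue.

Put $V_j=|{+j}\rangle\langle{+j}|-|{-j}\rangle\langle{-j}|$. Since $\partial_jU=-iV_jU$, differentiating $U\Pi=e^{-i\omega}\Pi$ gives
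$$\Pi V_j\Pi=(\partial_j\omega)\,\Pi .$$
This proves $v=\nabla\omega$. The matrix $V_j$ has only one positive and one negative eigenvalue, so $\Pi$ has rank one wherever $\nabla\omega\ne0$. Hence each analytic branch is either constant or consists of modes almost everywhere.

A constant branch $\lambda$ makes $\det(\lambda-U(k))$ vanish identically, so there are finitely many such $\lambda$. Consider the kernel of $\lambda-U$ over the field of rational functions in the $e^{ik_j}$. It has a basis of trigonometric polynomials, and this basis spans $\ker(\lambda-U(k))$ for almost every $k$. Its elements are transforms of finitely supported eigenvectors. A $\lambda$-eigenvector orthogonal to all their translates must vanish. ∎

A *packet* is a sequence of functions on $\mathbb Z^d$ of the form
$$g_N(y)=\int b(\eta)\,e^{i(\eta\cdot y-N\Theta_N(\eta))}\,d\eta .$$
Here $b$ is smooth, vector valued and supported in a coordinate patch of $\mathbb T^d$. The real phases $\Theta_N$ converge to $\Theta$ with all derivatives.

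**Lemma 2.** *Let $f$ be bounded and continuous.*

*(a) If $y/N$ stays a fixed positive distance from $\nabla\Theta(\operatorname{supp}b)$, then $g_N(y)=O((N+|y|)^{-r})$ for every $r$. The bound is uniform over phases with bounded derivatives.*

*(b) $\sum_yf(y/N)|g_N(y)|^2\to\int f(\nabla\Theta)\,|b|^2\,d\eta$.*

*(c) If $g'_N$ is another packet and $\nabla\Theta\ne\nabla\Theta'$ on the support of $\langle b,b'\rangle$, then $\sum_yf(y/N)\langle g_N(y),g'_N(y)\rangle\to0$.*

*Proof.* Part (a) follows by repeated integration by parts. By (a) and uniform approximation on compact sets, it suffices to prove (b) and (c) for $f(X)=e^{i\theta\cdot X}$. Parseval's identity then gives
$$\sum_yf(y/N)\langle g_N,g_N'\rangle=\int\langle b,b'\rangle\,e^{i\theta\cdot\nabla\Theta'}e^{iN(\Theta_N-\Theta_N')}\,d\eta+o(1).$$
Taking $g'=g$ gives (b), and integrating by parts gives (c). ∎

Take a small patch $B\subset\Sigma$, a smooth choice of $u$ on it, and $a\in C_c^\infty(B)$. The *wave*
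$$\phi(t,y)=\int_Ba\,u\,e^{i(k\cdot y-\omega t-N\Theta_N)}\,dk \tag{2}$$
satisfies $\phi(t+1)=W\phi(t)$. By Lemma 2, at time $t=Ns$ it carries the mass $|a|^2dk$ at the rescaled position $\nabla\Theta+sv$. We call $s\mapsto\nabla\Theta+sv$ the *line* of the mode $\xi$. It consists of the points $(s,X)$ at which $k\cdot X-\omega s-\Theta$ is stationary in $\xi$.

### 3.2 Model with one absorbing boundary

Fix a direction $j$. Write $k_\perp$ for the other components of $k$, and put $\eta=(-\omega,k_\perp)$. Where $v_j\ne0$, $\eta$ is a local coordinate on $\Sigma$, with $d\eta=|v_j|\,dk$. In this subsection we abbreviate $u_{\pm j}$ and $p_{\pm j}$ to $u_\pm$ and $p_\pm$.

**Lemma 3.** *Let $\xi$ be a mode with $v_j\ne0$. No other mode with the same $\eta$ has $v_j$ of the same sign. If $R_j>0$, there is exactly one other mode $\xi'=\sigma_j\xi$ with the same $\eta$, and*
$$\overline{u_+}\,u'_+=e^{i(k_j-k_j')}\,\overline{u_-}\,u'_- . \tag{3}$$
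*Consequently $p'_+/p'_-=p_-/p_+$, and $\sigma_j$ is an analytic involution that preserves $R_j$ and $d\eta$.*

*Proof.* Put $\lambda=e^{-i\omega}$, and let $U_0$ be $U(k)$ with $k_j$ set to zero. Split $U_0$ into blocks $U_{11},U_{12},U_{21},U_{22}$, where the first index refers to the span of $|{\pm j}\rangle$.

If $U_{22}w=\lambda w$ with $w\neq0$, unitarity gives $U_{12}w=0$. Then $(0,w)$ is a second eigenvector of $U(k)$, contrary to simplicity. So we may define
$$\tilde C=U_{11}+U_{12}(\lambda-U_{22})^{-1}U_{21}.$$
For $w=(\lambda-U_{22})^{-1}U_{21}f$ we have $U_0(f,w)=(\tilde Cf,\lambda w)$. Hence $\tilde C$ is unitary.

Now let $z=e^{ik_j}$ vary. The $\lambda$-eigenvectors of $U(k)$ correspond bijectively to the solutions of
$$\begin{pmatrix}zf_+\\ z^{-1}f_-\end{pmatrix}=\lambda^{-1}\tilde Cf=\begin{pmatrix}\alpha&\beta\\-\Delta\bar\beta&\Delta\bar\alpha\end{pmatrix}f,\qquad|\Delta|=|\alpha|^2+|\beta|^2=1 .$$
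If $\beta=0$, a simple eigenvector has $f\propto(1,0)$ or $f\propto(0,1)$, and each occurs for only one $z$. Then $R_j=0$ and we are done.

Suppose $\beta\ne0$. We also have $\alpha\ne0$, since otherwise $|f_+|=|f_-|$ and $v_j=0$. The condition on $z$ is
$$\Delta\bar\alpha z^2-(1+\Delta)z+\alpha=0 .$$
Its second root $z'=\alpha/(\Delta\bar\alpha z)$ has modulus one. The solutions for the two roots are $(\beta,z-\alpha)$ and $(\beta,z'-\alpha)$, each unique up to a factor. Using the quadratic equation,
$$z\bar z'\,\overline{(z-\alpha)}\,(z'-\alpha)=(1-\bar\alpha z)(1-\Delta\bar\alpha z)=1-|\alpha|^2=|\beta|^2 .$$
This is (3). It shows that $v'_j$ and $v_j$ have opposite signs, so $z'\ne z$. In the coordinate $\eta$, the map $\sigma_j$ is the identity. ∎

Consider the half-space $H=\{X_j<c\}$; the opposite orientation is symmetric. Its first absorbing layer is $y_j=m$, where $m=\lceil Nc\rceil$. Let $P_H$ project onto $y_j<m$.

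Let $\phi$ be a wave (2) with $v_j>0$ and $R_j>0$ on $B$. Define the *reflected wave* $\phi'$ on $\sigma_jB$ by
$$\frac{a'u'_-e^{-ik_j'}}{|v_j'|}=-\frac{a\,u_-e^{-ik_j}}{v_j},\qquad \Theta_N'=\Theta_N+(k_j'-k_j)\frac mN .$$
If instead $R_j$ vanishes identically on $B$, put $\phi'=0$.

Writing both waves as integrals over $\eta$, we see that the $-j$ component of $\chi=\phi+\phi'$ vanishes on the layer $y_j=m-1$ at all times. This is the only component that can enter from outside. Therefore
$$P_HW\,P_H\chi(t)=P_H\chi(t+1) \tag{4}$$
holds exactly. The absorbed amplitude is the $+j$ component of $\chi$ on the layer $y_j=m$. By (3),
$$\frac{au_+}{v_j}+\frac{a'u'_+}{|v'_j|}=\frac a{v_j}\Big(u_+-\frac{|u_-|^2}{\overline{u_+}}\Big)=\frac a{\overline{u_+}} .$$
So the absorbed amplitude is the following packet in the variables $(t,y_\perp)$:
$$g(t,y_\perp)=\int\frac{a}{\overline{u_+}}\;e^{i(\eta\cdot(t,y_\perp)-N\Theta_N+k_jm)}\,d\eta . \tag{5}$$
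Lemma 3 gives $|v_j'|/p'_-=v_j/p_+$. The reflected and absorbed masses are thus
$$|a'|^2dk'=R_j|a|^2dk,\qquad \frac{|a|^2}{p_+}\,d\eta=(1-R_j)|a|^2dk . \tag{6}$$

On the wall $X_j=c$, the limiting phases of $\phi$, $\phi'$ and $g$ are the same function of $\eta$. They are therefore stationary at the same point $(s,X_\perp)$. In other words, the reflected line passes through the point where the incident line meets the wall, at the same time, and the absorbed mass is located there. This is the rule of the billiard.

### 3.3 Model with many absorbing boundaries

We prove Theorem 1(a) in three steps.

*Step 1: reduction to small patches.* The map
$$\mathcal V_N\psi=(A_1\psi_N,\dots,A_{t_S}\psi_N,\;T^{t_S}\psi_N)$$
is an isometry. Replacing $\psi$ by $\psi'$ changes the quantum measures by at most $\|\psi-\psi'\|(\|\psi\|+\|\psi'\|)$ in total variation. The billiard measures obey the same bound. It is therefore enough to treat a dense set of $\psi$.

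Call $\xi$ *admissible* if its ray is regular, has no hit at time $S$, and satisfies the following condition: at each mode on the ray, each of the functions $v_j$ and $p_{\pm j}$ is either nonzero or identically zero nearby. These functions are analytic, and the countably many compositions of the $\sigma_j$ preserve null sets. Hence almost every $\xi$ is admissible.

Around each admissible $\xi$ choose a ball on which all rays hit the same walls in the same order up to time $S$. Take it as small as Step 2 requires. Select a countable subcover, and remove from each ball the closures of the earlier ones. This leaves disjoint open sets $B_q$ whose union has full measure. By Lemma 1 we may assume that
$$\psi=\psi_0+\sum_q\psi_q$$
is a finite sum. Here $\psi_0$ is a finite combination of finitely supported eigenvectors, and $\hat\psi_q=a_qu$ with $a_q\in C_c^\infty(B_q)$.

*Step 2: evolution of one patch.* Consider the ray of the admissible mode at the center of the ball. Let its hits before time $S$ occur at times $s_1<\dots<s_r$ and points $X^1,\dots,X^r$. Let $H_i$ be the half-space that agrees with $\Omega$ near $X^i$.

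Let $\phi_0$ be the wave with amplitude $a_q$ and phase $\Theta_N=k\cdot x_N/N$. At time zero it is $\psi_q$ translated to $x_N$. Let $\phi_i$ be the reflection of $\phi_{i-1}$ in $H_i$, and let $g_i$ be the corresponding absorbed packet (5). If the ray ends at its last hit, then $\phi_r=0$ by admissibility.

Choose $\delta>0$ so that the time windows $|s-s_i|\le\delta$ are disjoint and lie in $(0,S)$, and so that $\Omega$ agrees with $H_i$ within distance $3\delta$ of $X^i$. If the ball is small enough, continuity gives the following facts.

- After window $i$ and before window $i+1$, the lines of $\phi_i$ stay in a compact subset of $\Omega$. This includes the periods before the first window and after the last.
- During window $i$, the lines of $\phi_{i-1}$ and $\phi_i$ stay within $2\delta$ of $X^i$.
- When window $i$ opens, the lines of $\phi_{i-1}$ are strictly inside $H_i$ and those of $\phi_i$ are strictly outside. When it closes, the reverse holds.

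Define an approximate solution to be $\phi_i(t)$ between windows and $P_{H_i}(\phi_{i-1}+\phi_i)(t)$ during window $i$. By Lemma 2(a), the two definitions agree at the ends of each window up to $O(N^{-\infty})$ in norm. By (4) and Lemma 2(a), the approximate solution satisfies the evolution equation for $T$ with error $O(N^{-\infty})$ per step. To the same accuracy, its absorbed amplitude is $g_i$ during window $i$ and zero between windows. Each $g_i$ is also negligible outside its own window.

There are $O(N)$ steps, and neither $T$ nor absorption amplifies errors. Hence
$$\mathcal V_N\psi_q=\big(g_1+\dots+g_r,\ \phi_r(t_S)\big)+o(1). \tag{7}$$
By (6) and Lemma 2(b), the squared moduli of these packets converge to the corresponding parts of $\mu$ and $\rho_S$.

*Step 3: absence of interference.* It remains to show that the cross terms between different packets vanish against every test function. The reason is that rays can be traced backwards uniquely, since each $\sigma_j$ is an involution. Two rays from $x$ with the same position and mode at some time have the same initial mode.

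Absorbed packets on different walls, or with different outward normals, have disjoint supports or orthogonal internal states. Now take two absorbed packets with the same wall and normal, and let $\eta$ lie in both supports. By Lemma 3, their incident modes at $\eta$ coincide. If their phase gradients also coincide, the two rays hit the same point at the same time in the same mode. They are then the same ray, and since the $B_q$ are disjoint, the two packets are the same. So Lemma 2(c) applies to any two distinct absorbed packets.

For two surviving packets, the inner product of the amplitudes is supported where the modes coincide, because different eigenvalues have orthogonal eigenvectors. There the positions differ, by the same argument, and Lemma 2(c) applies again.

Finally, for large $N$ the translate of $\psi_0$ stays on a bounded set of sites near $x_N$ and is never absorbed. It is orthogonal to all waves, and a test function is asymptotically constant on its support. It contributes $\|\psi_0\|^2\delta_x$ to $\rho_S$ and no cross terms. This proves Theorem 1(a). ∎

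### 3.4 Absorption at late times

Let $\varepsilon(S)$ be the probability that the billiard particle is alive at time $S$ and that its ray has a later hit. Strong regularity gives $\varepsilon(S)\to0$. Theorem 1(b) will therefore follow from (a) once we prove
$$\limsup_N\mu_N\{s>S\}\le\varepsilon(S) \tag{8}$$
for the times $S$ allowed in (a). The statement about faces also follows, since $\mu$ gives no mass to $E$.

Both sides of (8) are continuous in $\psi$, uniformly in $N$, so we may take $\psi$ as in Step 1. If the central ray of a ball has a hit after time $S$, shrink the ball until all its rays do. By Step 3, the surviving packets from such balls have a sum whose limiting squared norm is at most $\varepsilon(S)$. The late absorbed amplitude is a contraction applied to $T^{t_S}\psi_N$. So it suffices to show that each other surviving wave $\phi$ loses only $o(1)$ of its mass.

The central line $X(s)$ of such a wave lies in $\Omega$ for all $s\ge S$. Let $J$ be the set of indices with $v_j=0$ on this line, and let $K$ be its complement. The coordinates in $K$ eventually pass all walls. Hence, for some $\delta>0$, $\Omega$ contains every $Z$ with
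$$|Z_J-X_J|\le2\delta,\qquad|Z_K-X_K(s)|\le2\delta s\quad\text{for some }s\ge S .$$
For a small enough ball, integration by parts in $k_K$ gives
$$|\phi(t,y)|\le C_r(t+|y_K|)^{-r}\quad\text{when } t\ge t_S\text{ and }|y_K-NX_K(t/N)|\ge\delta t . \tag{9}$$

If $J$ is empty, (9) gives $\sum_{t>t_S}\|(1-P_N)\phi(t)\|\to0$. The evolution under $T$ then stays within $o(1)$ of $\phi(t)$ for all time, as required.

If $J$ is not empty, we first truncate $\phi$ in the directions $J$. By admissibility, $\omega$ depends only on $k_K$ in the patch. Thus $\det(e^{-i\omega}-U(k))$ vanishes for all $k_J$. Choose a column $w(k)$ of the adjugate of $e^{-i\omega}-U(k)$ that is nonzero on the patch. It satisfies $U(k)w=e^{-i\omega}w$ for all $k_J$, and it is a finite sum
$$w=\sum_hw_h(k_K)\,e^{-ih\cdot k_J},\qquad h\in\mathbb Z^J .$$
Write $au=\tilde aw$. Then $\phi(t,y)=\sum_h\phi^h(t,y-h)$, where $\phi^h$ is (2) with $au$ replaced by $\tilde aw_h$.

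Multiply each $\phi^h$ by the indicator of $|y_J/N-X_J|\le\delta$. This operation commutes with multiplication by functions of $k_K$. The new sum therefore has Fourier transform $w(k)e^{-i\omega t}$ times a scalar function of $k$, so it is still a free solution. By Lemma 2(a), it differs from $\phi$ by $o(1)$. It obeys (9) and is supported in $|y_J/N-X_J|\le2\delta$ at all times. The argument for empty $J$ now applies. ∎

## 4 Regular starting points

We now prove Theorem 2. If the hits of a ray accumulate at a finite time, its position converges. The limit cannot be a smooth point, because a ray reflected in a half-space moves away from the wall. So every irregular ray tends to a point of $E$ in finite time.

### 4.1 Almost every point

Free motion preserves $dX\,dk$. In terms of the time and place of a hit, this measure is $|v_j|\,ds\,dX_\perp\,dk=ds\,dX_\perp\,d\eta$, which reflection preserves. Thus the billiard flow is injective and measure preserving wherever it is defined.

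Consider the pairs $(x,\xi)$, with $x$ in a bounded set, whose rays become irregular by time $S$. For any $\epsilon>0$, each such ray is within $\epsilon$ of $E$ at the last multiple of $\epsilon$ before it becomes irregular. There are $O(1/\epsilon)$ such times. The relevant neighborhood of $E$ has volume $O(\epsilon^2)$, and $\Sigma$ has finite measure. So these pairs have measure $O(\epsilon)$, hence zero. By Fubini's theorem, almost every $x$ is regular.

Now let $\Omega$ be bounded. The space of hits has finite measure $dX_\perp d\eta$. The map $\mathcal B$ from one hit to the next is injective and preserves this measure. Let $G$ be the set of hits that begin a regular ray with infinitely many hits and a positive product $Q$ of reflection probabilities. Then $\mathcal BG\subset G$ and $Q=R\cdot(Q\circ\mathcal B)$, so
$$\int_GQ\circ\mathcal B=\int_{\mathcal BG}Q\le\int_GQ=\int_GR\,(Q\circ\mathcal B).$$
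Since $R<1$, the set $G$ is null. A regular ray with finitely many hits in a bounded domain must end at a hit with $R=0$. So for almost every $x$, a moving particle is absorbed almost surely. This proves (a).

### 4.2 Two dimensions

*Hits cannot accumulate.* Put $F=\det(e^{-i\omega}-U(k))$ and $D=|\partial_\omega F|$. On $\Sigma$, the function $D$ is positive and bounded, and $|\partial_{k_j}F|=D|v_j|$.

As a function of $z=e^{ik_j}$, the product $zF$ is quadratic. Thus $|\partial_{k_j}F|$ takes the same value at its two roots, and $D|v_j|$ is invariant under $\sigma_j$. Measuring $X$ from a corner, consider
$$D\,|X_1v_2-X_2v_1| .$$
This quantity is constant in free flight and unchanged by reflections in the two walls through the corner. It is positive at a hit, and it is $O(|X|)$. So hits cannot accumulate at the corner.

*Corners are avoided.* Fix a finite sequence of walls and a corner. Fix also a connected component of the set of modes on which the corresponding composition of the $\sigma_j$ is defined. There are countably many choices.

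Reflect the line through $x$ formally in these walls, in order. The final line passes through the corner exactly when $\Lambda(x,\xi)=0$, where $\Lambda$ is analytic in $\xi$ and affine in $x$. It is nonconstant in $x$, because each reflection maps one family of parallel lines bijectively to another.

If $\Lambda(x,\cdot)$ vanishes on a set of positive measure, it vanishes on the whole component. Evaluating at one fixed mode of the component confines $x$ to a line. So every $x$ outside countably many lines is regular.

*Infinitely many hits are fatal.* Suppose a ray has infinitely many hits and $\prod R>0$, so that $R\to1$ along it. If its hits were eventually all in one direction, $R$ would be eventually constant and less than one. So infinitely many of its legs join walls of different directions.

On those legs, (1) and the invariance of $R_j$ under $\sigma_j$ show that both components of $v$ tend to zero. The frequency is conserved along the ray. By compactness, $\lambda=e^{-i\omega}$ therefore belongs to a solution of
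$$U(k)u=\lambda u,\qquad|u|=1,\qquad\langle u,V_1u\rangle=\langle u,V_2u\rangle=0 .$$
These equations define a real algebraic set. Every such set is a finite union of connected smooth manifolds [14, Section 2.9]. Along a smooth curve in it,
$$\dot\lambda=-i\lambda\sum_j\dot k_j\langle u,V_ju\rangle=0 .$$
Hence only finitely many frequencies occur. The modes with these frequencies form a null set, since $\nabla\omega\ne0$ on $\Sigma$. This proves (b).

### 4.3 Parallel walls and symmetric coins

If all walls are parallel, then $E$ is empty and $R$ is constant along each ray. This proves (c).

In case (d), the exchange of $\pm j$ conjugates $U(k)$ to the same matrix with $k_j$ negated. Thus $\sigma_j$ negates $k_j$ and $v_j$, and it preserves the other velocities and every $R_i$. Each coordinate moves at constant speed and reverses only at its own walls, so hits cannot accumulate. Infinitely many hits force $\prod R=0$.

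The $i$th coordinate can lie on a wall only at times $L/|v_i|$, where $L$ belongs to a countable set determined by $x$ and $\Omega$. Meeting $E$ therefore forces some ratio $v_i/v_j$ into a countable set. By hypothesis, this happens only for a null set of modes. ∎

## 5 The Grover walk

### 5.1 Eigenfunctions

For $\lambda=e^{-i\omega}\ne\pm1$, the eigenvalue equation gives $u_{\pm j}\propto e^{-i(\omega\pm k_j)}-1$, and then
$$\cos\omega=\frac1d\sum_j\cos k_j,\qquad p_{\pm j}=\frac{1-\cos(\omega\pm k_j)}{2d\sin^2\omega},\qquad v_j=\frac{\sin k_j}{d\sin\omega}. \tag{10}$$
The remaining eigenvalues are the constants $\pm1$. Theorem 2(d) applies, since $v_i/v_j=\sin k_i/\sin k_j$.

The uniform state has weight $1/2$ on each of the two branches in (10). The map $(k,\omega)\mapsto(-k,-\omega)$ exchanges the branches and preserves $p$. We may therefore take $k$ uniform and $0<\omega<\pi$. The signs of the $v_j$ are then independent and fair, and they are independent of $(R_1,\dots,R_d)$. We write $\langle\cdot\rangle$ for the average over $k$.

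### 5.2 Exit probabilities in the plane

In a half-plane or quadrant, each wall is approached with probability $1/2$ and is hit at most once. The limiting absorption probabilities are therefore
$$\tfrac12\big(1-\langle R_1\rangle\big)\qquad\text{and}\qquad1-\tfrac14\big\langle(1+R_1)(1+R_2)\big\rangle. \tag{11}$$

By symmetry we may average over the triangle $0<k_1<k_2<\pi$. Write $R_j=e^{-2\theta_j}$ and $\cos k_{1,2}=g\pm h$, so that $g=\cos\omega$. From (10),
$$\cosh\theta_{1,2}=\frac{1-g^2}h\mp g,\qquad\sinh\theta_j=\frac{\sin\omega\sin k_j}h .$$
The first formula maps the triangle bijectively onto the region
$$\theta_1,\theta_2>0,\qquad|\cosh\theta_1-\cosh\theta_2|<2 .$$
Its Jacobian with respect to $(\cos k_1,\cos k_2)$ has modulus $(1-g^2)/h^2$. The second formula then shows that $(k_1,k_2)\mapsto(\theta_1,\theta_2)$ preserves area. Thus $(\theta_1,\theta_2)$ is uniform on this region, whose area is $\pi^2/2$.

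Put $\theta_{1,2}=\alpha\pm\beta$. The part with $\beta>0$ is described by $\beta<\beta_0$ and $\tau<e^{-\alpha}<e^{-\beta}$, where $\tau=\tanh(\beta/2)$. On it the normalized measure is $8\pi^{-2}d\alpha\,d\beta$. We have $R_1R_2=e^{-4\alpha}$ and $R_1+R_2=2e^{-2\alpha}\cosh2\beta$. Integrating over $\alpha$ gives
$$\langle R_1\rangle=\frac4{\pi^2}\int_0^{\beta_0}(e^{-2\beta}-\tau^2)\cosh2\beta\,d\beta=\frac{10\sqrt2-14\beta_0}{\pi^2},$$
$$\langle R_1R_2\rangle=\frac2{\pi^2}\int_0^{\beta_0}(e^{-4\beta}-\tau^4)\,d\beta=\frac{50\sqrt2-64-6\beta_0}{3\pi^2}.$$
Here we used $\tau=e^{-\beta}=\sqrt2-1$ at $\beta=\beta_0$, together with the antiderivatives
$$\int\tau^2\cosh2\beta\,d\beta=\tfrac12\sinh2\beta-4\sinh\beta+4\beta-2\tau,\qquad\int\tau^4d\beta=\beta-2\tau-\tfrac23\tau^3 .$$
Substituting into (11) proves Theorem 3(a).

On a long interval, the exit probabilities are asymptotically independent of the macroscopic starting point [4]. This fails in a square. From the center, each side absorbs $1/4$ of the probability. As $x$ approaches an interior point of one side, the lower limit of that side's share is at least the half-plane value, which exceeds $0.4$.

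### 5.3 Time dependence of absorption

Let the box have sides $L_1,\dots,L_d$. The laws of the $v_j$ have no atoms, so Theorem 1(a) applies at every time. It gives
$$\mathcal P(s)=\Big\langle\prod_jR_j^{\,n_j}\Big\rangle,\qquad\Big|\,n_j-\frac{s|v_j|}{L_j}\Big|\le1,$$
where $n_j$ counts the hits in direction $j$ up to time $s$. By (1), the integrand is at most a constant times $\exp(-s\sum_jv_j^2/L_j)$.

Near $k=0$ and $k=(\pi,\dots,\pi)$ we have $|v|^2\to1/d$. Up to an exponentially small error, then, only neighborhoods of the other points $k^*\in\{0,\pi\}^d$ contribute.

Let $k^*$ have $m$ entries equal to $\pi$, where $1\le m\le d-1$. Put $b_j=m$ if $k_j^*=0$, and $b_j=d-m$ otherwise. For $k=k^*+\kappa$ with $\kappa\to0$, (10) gives
$$v_j^2\sim\frac{\kappa_j^2}{4m(d-m)},\qquad p_{\pm j}\to\frac1{4(d-b_j)},\qquad-|v_j|\log R_j\sim\frac{\kappa_j^2}{b_j}.$$
Rescale $\kappa$ by $s^{-1/2}$ and apply dominated convergence. The contribution of $k^*$ is asymptotic to
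$$\prod_j\frac1{2\pi}\int_{\mathbb R}e^{-s\kappa^2/(L_jb_j)}\,d\kappa=\frac{|\Omega|^{1/2}}{(4\pi s)^{d/2}}\,m^{(d-m)/2}(d-m)^{m/2}.$$
Summing over $k^*$ proves Theorem 3(b). ∎

For a rectangle, the result reads $\mathcal P(s)\sim\sqrt{L_1L_2}/(2\pi s)$.
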